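\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Stability times of KAM tori]{Stability times of optimal order for KAM tori of the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KAM tori, long time stability, nonlinear Schr\"odinger equation.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sw}{\mathsf{w}}

\begin{document}

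\begin{abstract}
We study KAM tori of the nonlinear Schr\"odinger equation on $\T^d$ with a random convolution potential whose coefficients decay like $|a|^{-m}$. We prove stability in $H^p$ for time $\delta^{-M}$ as soon as $p\ge C_d\,mM$. For translation invariant nonlinearities one torus serves all $M$, and Gevrey data stay close to it for time $\exp(c|\log\delta|^2/\log|\log\delta|)$. Nonlinearities depending on $x$ are allowed for $M$ up to a negative power of the coupling constant. For $d\ge2$ we show that the condition on $p$ is optimal up to the constant. For analytic potentials the Sobolev statement can fail for every $M>2$, and we prove its analytic counterpart.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the time that solutions of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
-\ii\dot u=-\Delta u+V*u+\e\frac{\partial F}{\partial\bar u}(x,u,\bar u),\qquad x\in\T^d,\quad d\ge1,
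\end{equation}
spend near an invariant torus. Here $u=\sum_{a\in\Z^d}u_ae^{\ii\la a,x\ra}$, the convolution multiplies $u_a$ by a real number $V_a$, and $F$ is real valued and analytic.

Quasi-periodic solutions of \eqref{nls} with $d\ge2$ were first constructed by Bourgain \cite{B98,B05}. Eliasson and Kuksin \cite{EK} then obtained KAM tori that are reducible and linearly stable, in the sense that all Lyapunov exponents vanish. Linear stability does not tell how long a solution starting at distance $\delta$ from the torus remains at a comparable distance.

Near the equilibrium $u=0$ much is known about this question. Bambusi and Gr\'ebert \cite{BG} proved stability in $H^p$ for time $\delta^{-M}$ when $p$ is large in terms of $M$. Biasco, Massetti and Procesi \cite{BMP} made the dependence of $p$ on $M$ linear for $d=1$. Sub-exponential times were obtained for analytic and Gevrey data in \cite{FG,BMP}, and in low regularity for special non-decaying multipliers in \cite{BeG}. Plane waves are treated in \cite{FGL}.

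Near a KAM torus the frequencies are no longer explicit. For $d=1$ long time stability is due to Cong, Liu and Yuan \cite{CLY}. Maspero and Procesi \cite{MP} reached time $\delta^{-2}$ for finite gap solutions on $\T^2$. The closest works are two papers of He, Shi and Yuan, both for analytic $V$ and arbitrary $d$. In \cite{HSY1} they obtain time $\delta^{-1}$ for \eqref{nls}. In \cite{HSY} they take $F=F(|u|^2)$ and state stability in $H^p$ for time $\delta^{-M}$ under the conditions
\begin{equation}\label{old}
M\lesssim\e^{-2/3},\qquad p\ge80(4d)^{4d}(M+7)^4+1 .
\end{equation}
The $x$-dependent case is left open in \cite[Remark 1.2]{HSY}. We remove the first condition in \eqref{old}, replace the second by a linear one, and treat $x$-dependent $F$ as well. We also find that the decay of $V$ has to enter the answer.

Fix a nonempty finite set $\cA\subset\Z^d$ and amplitudes $q_a>0$, and put
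\[
U^\pm(\theta,x)=\sum_{a\in\cA}\sqrt{q_a}\,e^{\pm\ii(\theta_a+\la a,x\ra)},\qquad\theta\in\T^{\cA}.
\]
Fix $\rho>0$ such that $F$ is holomorphic near the set of points $(x,U^+,U^-)$ with $\theta$ real and $|\Im x|\le\rho$. Every small $\rho$ will do, and every $\rho$ if $F$ is entire. The $V_a$ are independent and uniformly distributed in $[-v(|a|),v(|a|)]$, where
\[
\textrm{(P)}\quad v(t)=(1+t)^{-m},\ m\ge1,\qquad\textrm{or}\qquad\textrm{(E)}\quad v(t)=e^{-mt},\ m>0.
\]
We write $\mathcal V$ for the product of these intervals and $\PP$ for the probability.

A \emph{weight} is a concave nondecreasing function $\phi$ on $[0,\infty)$ with $0\le\phi(t)\le\rho t$. It defines a space $\cH^\phi$, with distance $d_\phi$, by
\[
\|u\|_\phi^2=\sum_a\sw(|a|)^2|u_a|^2,\qquad\sw(t)=(1+t)^de^{\phi(t)} .
\]
We use the weights
\[
\phi_p=\min\{\rho t,(p-d)\log(1+t)\},\qquad\phi_{\rm an}=\rho t,\qquad\phi_{b,\beta}=\min\{\rho t,bt^\beta\},
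\]
where $p\ge d+2$, $b>0$, $0<\beta\le1$, and $b\le\rho$ if $\beta=1$. They give $H^p(\T^d)$, an analytic space and the Gevrey spaces. Taking the minimum with $\rho t$ changes the usual norm on finitely many modes only.

We call a torus $\cT$ \emph{$\phi$-stable for time $T(\delta)$} if, for all sufficiently small $\delta$, every solution with $d_\phi(u(0),\cT)<\delta$ exists and satisfies $d_\phi(u(t),\cT)<2\delta$ for $|t|\le T(\delta)$.

\begin{thm}\label{main}
There are $c_d,C_d>0$, depending only on $d$, with the following property. Let $\e>0$ be small in terms of $d,\cA,q,F,\rho,v$. Then there is a closed set $\Pi\subset\mathcal V$ with $\PP(\Pi)\ge1-\e^{c_d}$ such that for $V\in\Pi$ equation \eqref{nls} has a linearly stable KAM torus $\cT_V$ near $\{U^+(\theta,\cdot)\}$.

Put $M_\e=\infty$ if $F$ does not depend on $x$, and $M_\e=\e^{-c_d}$ otherwise. For almost every $V\in\Pi$ the following hold.
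\begin{enumerate}
\item[(i)] In case {\rm(P)}, $\cT_V$ is $\phi_p$-stable for time $\delta^{-M}$ whenever $1\le M<M_\e$ and $p\ge C_d\,mM$.
\item[(ii)] In case {\rm(E)}, $\cT_V$ is $\phi_{\rm an}$-stable for time $\delta^{-M}$ whenever $1\le M<M_\e$ and $\rho\ge C_d\,mM$.
\item[(iii)] In case {\rm(P)}, if $F$ does not depend on $x$, then for all $b,\beta$ the torus $\cT_V$ is $\phi_{b,\beta}$-stable for time
$\exp\big(c_d\,\beta\,|\log\delta|^2/\log|\log\delta|\big)$.
\end{enumerate}
\end{thm}

Neither the bound on $\e$ nor the set of potentials depends on $M,p,b,\beta$ or $\delta$. The next theorem shows that the exponents $p/m$ and $\rho/m$ have the right order.

\begin{thm}\label{sharp}
Let $d\ge2$, $\cA=\{0\}$, $q_0=1$ and $F=(|u|^2-1)^4$. Then the torus of Theorem \ref{main} is the circle $\cT$ of constants of modulus one. For every $\e>0$, almost every $V$ and all small $\delta$, some solution has $d_\phi(u(0),\cT)<\delta$ and $d_\phi(u(t),\cT)>2\delta$ at a time $t>0$ with
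\begin{enumerate}
\item[(i)] $t\le C\delta^{-2-8p/m}|\log\delta|^{6p}$, in case {\rm(P)} with $\phi=\phi_p$;
\item[(ii)] $t\le C\delta^{-2-33\rho/m}|\log\delta|^{2d}$, in case {\rm(E)} with $\phi=\phi_{\rm an}$;
\item[(iii)] $t\le C\delta^{-2}|\log\delta|^{2p}$, in case {\rm(E)} with $\phi=\phi_p$.
\end{enumerate}
Here $C$ is independent of $\delta$. Part {\rm(iii)} holds for every $V\in\mathcal V$ with $V_0\ne0$.
\end{thm}

The proof of Theorem \ref{main} has three ingredients.
\begin{enumerate}
\item[i)] We use supremum norms of vector fields, uniformly over all weights. These norms are invariant under the flow of a normal form that is block-diagonal over the spheres $|a|=\mathrm{const}$. The homological equation can then be solved by integrating along this flow, as for the Sylvester equation in \cite{BDM}, with no loss from the size of the blocks.
\item[ii)] We bound the small divisors from below in terms of the product of all indices but the two largest. This combines the forms of the conditions in \cite{BG} and in \cite{B05b,BMP}. The reduction to finitely many conditions is inspired by the T\"oplitz-Lipschitz analysis of \cite{EK} and uses Bourgain's separation lemma. We do not propagate a T\"oplitz structure, but read it off the linearized equation. A Wegner type estimate on a tensor product handles the blocks.
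\item[iii)] We average out all terms with divisor larger than $\delta^{1/6}$ by Neishtadt's scheme \cite{N}. Each remaining term either commutes with the norm or has a large product of indices. The product is estimated as a whole, which gives the linear dependence on $M$.
\end{enumerate}

Three remarks conclude the introduction.

\begin{rem}\rm
Theorem \ref{main}(i) concerns potentials of finite smoothness, whereas $V$ is analytic in \cite{HSY}. This change is necessary. Theorem \ref{sharp}(iii) holds with the same proof in the usual norm of $H^p$, so for $M>2$ the conclusion of \cite[Theorem 2.13]{HSY} cannot hold for all $F$ and $q$. The difficulty lies in conditions (5.1)--(5.4) there. They ask for polynomial lower bounds, while the parameters range over exponentially short intervals. We use no result of \cite{HSY}.
\end{rem}

\begin{rem}\rm
In the usual norm of $H^p$, Theorem \ref{main}(i) holds with $C_p\delta$ in place of $2\delta$, by equivalence of norms.
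\end{rem}

\begin{rem}\rm
We have not been able to take $M_\e=\infty$ for $x$-dependent $F$. We do not decide whether Sobolev stability for analytic $V$ is restored by a nondegeneracy assumption on $F$ and $q$. We do not claim that the time in Theorem \ref{main}(iii) is optimal.
\end{rem}

Section \ref{s2} reduces Theorem \ref{main} to two results on a Hamiltonian system. Section \ref{s3} treats the homological equation. The two results are proved in sections \ref{s4} and \ref{s5}, and Theorem \ref{sharp} in section \ref{s6}.

\section{Main results}\label{s2}

\subsection{Preliminary}
Let $n=\#\cA$, $\cL=\Z^d\setminus\cA$ and $\la a\ra=1+|a|$. Unless stated otherwise, the constants $c,C$ in sections \ref{s2}--\ref{s4} depend only on $d,\cA,q,F,\rho,v$.

\subsubsection{Hamiltonian formulation}
For $z=(z^+,z^-)$ define $\Psi_0(\theta,I,z)=(u^+,u^-)$ by
\[
u^\pm=\sum_{a\in\cA}\sqrt{q_a+I_a}\,e^{\pm\ii(\theta_a+\la a,x\ra)}+\sum_{a\in\cL}z_a^\pm e^{\pm\ii\la a,x\ra}.
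\]
A point is \emph{real} if $\theta,I$ are real and $z^-=\overline{z^+}$. Set
\[
X_P=(\partial_IP,-\partial_\theta P,\ii\partial_{z^-}P,-\ii\partial_{z^+}P),\qquad\{P,S\}=dP(X_S).
\]
Equation \eqref{nls} has the Hamiltonian $H=h_0+P_0$, where
\[
h_0=\sum_{a\in\cA}(|a|^2+V_a)I_a+\sum_{a\in\cL}(|a|^2+V_a)z_a^+z_a^-,\qquad P_0=\e\int_{\T^d}F(x,u^+,u^-)\,dx
\]
and $dx$ has mass one. We ignore additive constants in Hamiltonians.

\subsubsection{The norm of the Hamiltonian vector field}
Let $\|z\|_\phi=\max_\pm\|z^\pm\|_\phi$ and
\begin{gather*}
D_\phi(s,\mu,\sigma)=\{|\Im\theta|<s,\ |I|<\mu,\ \|z\|_\phi<\sigma\},\\
|P|_{s,\mu,\sigma}=\sup_\phi\ \sup_{D_\phi(s,\mu,\sigma)}\big(|\partial_IP|+\mu^{-1}|\partial_\theta P|+\sigma^{-1}\|\partial_zP\|_\phi\big).
\end{gather*}
Here $P$ is holomorphic on $D_0(s,\mu,\sigma)$, and $\phi$ runs over all weights. We omit $\mu$ when $\mu=\sigma^2$. A statement about $D(\cdots)$ is meant for every $D_\phi(\cdots)$, uniformly in $\phi$.

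Weights are subadditive, so the spaces $\cH^\phi$ are algebras with a common constant. The Taylor coefficients of order $j$ of $F$ at $(x,U^+,U^-)$ are bounded by $C^{j+1}$ in $\cH^{\phi_{\rm an}}$, and hence in every $\cH^\phi$, for $\theta$ in a fixed strip. So there are $s_0,\sigma_0\in(0,1)$ with
\[
|P_0|_{s_0,\sigma_0}\le\e_0:=C\e .
\]

\subsubsection{Normal forms and monomials}
Put
\[
c_1=(30d)^{-2d-3},\qquad c_0=c_1/400,
\]
and define $R_0$ by $v(R_0)=\e^{c_0}$. For small $\e$ we have $\cA\subset\{|a|<R_0\}$. We partition $\cL$ into \emph{blocks}.
\begin{itemize}
\item In the \emph{invariant case}, where $F$ does not depend on $x$, all blocks are single points. We put $r_\e=\infty$.
\item In the \emph{general case} the blocks are the points with $|a|\le R_0$ and the lattice spheres $|a|=\mathrm{const}>R_0$. We put $r_\e=\e^{-c_0}/10$.
\end{itemize}
A \emph{normal form} is $h=\la\omega,I\ra+\la\Omega z^+,z^-\ra$, where $\Omega-\mathrm{diag}(|a|^2)$ is bounded and block-diagonal. It is holomorphic on $D_0$, because $\cH^0=H^d\subset H^1$. It is \emph{real} if $\omega$ is real and $\Omega$ is Hermitian.

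Let $h$ be real. In each block we label the eigenvalues $\lambda_\alpha$ of $\Omega$, in increasing order, by the points $\alpha$ of the block. Let $z_\alpha^\pm$ be the coordinates in an orthonormal eigenbasis. A Hamiltonian is determined by its coefficients on the monomials
\begin{equation}\label{mon}
e^{\ii\la k,\theta\ra}I^lz_{\alpha_1}^{\iota_1}\cdots z_{\alpha_r}^{\iota_r},\qquad\iota_i=\pm1,\quad|\alpha_1|\ge\dots\ge|\alpha_r| .
\end{equation}
The \emph{degree} of \eqref{mon} is $2|l|+r$. Its \emph{divisor}, and its \emph{charge} on a block $\mathfrak b$, are
\[
g=\la k,\omega\ra+\sum_i\iota_i\lambda_{\alpha_i},\qquad\ell_{\mathfrak b}=\sum_{\alpha_i\in\mathfrak b}\iota_i .
\]
The monomial is \emph{trivial} if $k=0$ and all its charges vanish.

In the invariant case every operation below commutes with translations in $x$. As in \cite{HSY}, only monomials with zero momentum, $\sum_{a\in\cA}k_aa+\sum_i\iota_i\alpha_i=0$, then occur. In that case the word monomial refers to these alone.

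\subsection{Main results}

\begin{thm}\label{kam}
For small $\e$ there is a closed set $\Pi\subset\mathcal V$ with $\PP(\Pi)\ge1-\e^{c_0}$ such that the following holds for $V\in\Pi$. There is a real holomorphic symplectic map $\Phi:D(s_0/4,\sigma_0/4)\to D(s_0,\sigma_0)$, within $\e^{1/2}$ of the identity, with
\[
H\circ\Phi=h+P,\qquad|P|_{s_0/4,\sigma_0/4}\le C\e .
\]
Here $h$ is a real normal form whose $\omega,\Omega$ are within $\e^{1/2}$ of those of $h_0$. All monomials of $P$ have degree at least $3$, and none has $|l|=r=1$.

Moreover, there are $\tau=\tau(d)$ and $\tau'=\tau'(d,n)$ such that for almost every $V\in\Pi$ and some $\gamma=\gamma(V,\e)>0$, every nontrivial monomial with $r\le r_\e$ satisfies
\begin{equation}\label{dio}
|g|\ge\gamma\la k\ra^{-\tau'}\Big(v(|\alpha_3|)^{-1}\prod_{i\ge3}2\la\alpha_i\ra\Big)^{-\tau}.
\end{equation}
For $r\le2$ the last factor is $1$.
\end{thm}

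\begin{thm}\label{stab}
Let $V\in\Pi$ satisfy \eqref{dio}, and let $\phi$ and $T(\delta)$ be as in one of the three parts of Theorem \ref{main}. Fix $C_0>0$. For small $\delta$, every real solution of $h+P$ with $|I(0)|+\|z(0)\|_\phi\le C_0\delta$ exists for $|t|\le T(\delta)$ and satisfies
\[
|I(t)-I(0)|+\big|\|z(t)\|_\phi-\|z(0)\|_\phi\big|=O(\delta^{7/6}).
\]
\end{thm}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $\Psi=\Psi_0\circ\Phi$ and $\cT_V=\Psi(\T^{\cA}\times\{0\}\times\{0\})$. This torus is invariant. The linearized equations for $I$ and $z^+$ are $\dot I=0$ and $\dot z^+=\ii\Omega z^+$, and $\theta$ grows at most linearly. So all Lyapunov exponents vanish.

By Cauchy's estimates, on a smaller real domain $\Psi$ is $C^2$-bounded and $O(\e^{1/2})$-close to $\Psi_0$ in $C^1$. It is therefore a bi-Lipschitz chart on a neighborhood of $\cT_V$, uniformly in $\phi$. Put
\[
\mathfrak d^2=\sum_{a\in\cA}\sw(|a|)^2\frac{I_a^2}{4q_a}+\|z\|_\phi^2 .
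\]
A point $\Psi(\theta',0,0)$ of $\cT_V$ nearest to $\Psi(\theta,I,z)$ has $|\theta-\theta'|\le C\mathfrak d$. For all $\theta'$ in this range,
\[
\Psi(\theta,I,z)-\Psi(\theta',0,0)=D\Psi_0(\theta',0,0)(\theta-\theta',I,z)+O(\e^{1/2}\mathfrak d+\mathfrak d^2).
\]
The first term has squared norm $\mathfrak d^2+\sum_{a\in\cA}\sw(|a|)^2q_a(\theta_a-\theta_a')^2$. Hence $0.9\,\mathfrak d\le d_\phi(\Psi(\theta,I,z),\cT_V)\le1.1\,\mathfrak d$ for small $\mathfrak d$.

In all three cases $\cH^\phi\subset H^{d+2}$. So solutions in $\cH^\phi$ are $C^1$ curves in $H^d$, and our symplectic maps carry solutions to solutions. Theorem \ref{stab} now gives $d_\phi(u(t),\cT_V)\le\frac{11}9\delta+O(\delta^{7/6})<2\delta$. \qed

\section{The homological equation}\label{s3}

Fix an even real function $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$.

\begin{lem}\label{hom}
Let $h$ be a real normal form and $\kappa>0$. Let $\mathsf A_\kappa$ and $\mathsf G_\kappa$ multiply the coefficient of each monomial by $\chi(g/\kappa)$ and by $(1-\chi(g/\kappa))/(\ii g)$, respectively. These operators preserve reality, and in each norm $|\cdot|_{s,\mu,\sigma}$,
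\[
\{h,\mathsf G_\kappa P\}+P=\mathsf A_\kappa P,\qquad|\mathsf A_\kappa P|\le C|P|,\qquad|\mathsf G_\kappa P|\le C\kappa^{-1}|P| .
\]
\end{lem}

\begin{proof}
The flow $X_h^t$ translates $\theta$ and is unitary on each block, where $\sw(|a|)$ is constant. So $|P\circ X_h^t|=|P|$. It multiplies each monomial by $e^{\ii gt}$.

The functions $\chi(g)$ and $(1-\chi(g))/(\ii g)$ belong to $H^1(\mathbb R)$. Hence they equal $\int\vartheta_1(t)e^{\ii gt}dt$ and $\int\vartheta_2(t)e^{\ii gt}dt$ with $\vartheta_1,\vartheta_2\in L^1$, and these kernels are real by symmetry. The operators are then
\[
\mathsf A_\kappa P=\int\vartheta_1(t)\,P\circ X_h^{t/\kappa}\,dt,\qquad\mathsf G_\kappa P=\kappa^{-1}\int\vartheta_2(t)\,P\circ X_h^{t/\kappa}\,dt,
\]
which gives the bounds. The identity follows by comparing coefficients, since $\{h,\cdot\}$ multiplies them by $-\ii g$.
\end{proof}

We shall also use two standard facts; see for instance \cite{P}.

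\emph{Flows.} Let $s_0/10\le s\le s_0$, $0<\eta<1$ and $|S|_{s,\mu,\sigma}\le c\eta$. For $|t|\le1$ the flow $X_S^t$ maps the domain with parameters $(1-\eta)(s,\mu,\sigma)$ into $D(s,\mu,\sigma)$. In the norm $|\theta|+|I|/\mu+\|z\|_\phi/\sigma$ it moves points by at most $|S|$, and its derivative is within $C|S|/\eta$ of the identity. By Cauchy's estimate and $X_{P\circ X_S^t}=(X_S^t)^*X_P$,
\begin{equation}\label{flow}
|P\circ X_S^t-P|_{(1-\eta)(s,\mu,\sigma)}\le C\eta^{-1}|S|_{s,\mu,\sigma}|P|_{s,\mu,\sigma}.
\end{equation}
For a normal form we write
\[
h\circ X_S^1=h+\{h,S\}+\mathcal E(h,S),\qquad\mathcal E(h,S)=\int_0^1\big(\{h,S\}\circ X_S^t-\{h,S\}\big)dt,
\]
and estimate $\mathcal E$ by \eqref{flow}.

\emph{Truncations.} The parts of $P$ with given $k$, $|l|$, $r$ or degree, and the trivial part of $P$, are obtained by averaging over translations of $\theta$ and phase rotations of $I$ and $z$. So their norms are at most $|P|$. The $k$-th Fourier mode gains a factor $e^{-(s-s')|k|}$ on a strip $s'<s$. If $P$ is homogeneous of degree $\nu$, then
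\begin{equation}\label{scale}
|P|_{s,t\sigma}=t^{\nu-2}|P|_{s,\sigma}.
\end{equation}

\section{Proof of the KAM theorem}\label{s4}

\subsection{The iterative lemma}
Let
\begin{gather*}
\e_j=\e_0^{(5/4)^j},\qquad\kappa_j=\e_j^{1/100},\qquad K_j=|\log\e_j|^2,\\
s_j=s_0\Big(\frac12+\frac1{j+2}\Big),\qquad\sigma_{j+1}=\e_j^{1/3}\sigma_j .
\end{gather*}
Let $\Pi_0=\mathcal V$ and let $O_0$ be its complex $1$-neighborhood in $\ell^\infty$. Once $h_j$ is defined, let $\Pi_{j+1}$ be the set of $V\in\Pi_j$ for which the divisors of $h_j$ satisfy
\begin{equation}\label{mel}
|g|\ge\kappa_j\quad\textrm{for all nontrivial monomials of degree}\le2\textrm{ with }|k|\le K_j .
\end{equation}
Let $O_{j+1}$ be the complex $\kappa_j^2$-neighborhood of $\Pi_{j+1}$. The sets $\Pi_j$ are closed; on $\mathcal V$ the product and $\ell^\infty$ topologies agree.

The following observation gives regularity in $V$. Suppose that $f=\sum_{i<j}f_i$, where $f_i$ is holomorphic on $O_{i+1}$ and bounded by $\e_i^{3/4}$. Then for $V\in\Pi_j$ and $V'\in\bigcap_{i<j}O_{i+1}$,
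\begin{equation}\label{whit}
\begin{gathered}
\|f(V)\|+\|Df(V)\|\le\e^{1/2},\\
\|f(V')-f(V)-Df(V)(V'-V)\|\le\e^{1/2}|V'-V|_\infty^2 .
\end{gathered}
\end{equation}
Indeed, $\|Df_i(V)\|\le\e_i^{3/4}\kappa_i^{-2}$, and the Taylor remainder of $f_i$ is at most $C\e_i^{3/4}\kappa_i^{-4}|V'-V|_\infty^2$. The latter follows from Cauchy's estimate if $|V'-V|_\infty<\kappa_i^2/2$, and from the triangle inequality otherwise. The case $j=\infty$ is included, with $Df=\sum Df_i$.

\begin{lem}\label{iter}
For $V\in O_j$ there are a normal form $h_j$ and a symplectic map $\Phi_j$, holomorphic in $V$ and real for real $V$, such that $\Phi_0=\mathrm{id}$ and
\[
H\circ\Phi_j=h_j+P_j,\qquad|P_j|_{s_j,\sigma_j}\le\e_j,\qquad|\omega_{j+1}-\omega_j|+\|\Omega_{j+1}-\Omega_j\|\le C\e_j .
\]
They extend to $D^*=D(s_0/2,\sigma_0/2)$. There $\|\Phi_{j+1}-\Phi_j\|\le\e_j^{4/5}$ and $\|D\Phi_j-\mathrm{id}\|\le\e^{1/2}$, and the parts of $P_j$ of degree $\le2$ and $\ge3$ have norms at most $C\e_j$ and $C\e$, respectively.
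\end{lem}

\begin{proof}
We use the classical scheme of \cite{P}. Write $\preceq$ for an inequality up to a factor $CK_j^C$, which absorbs all powers of $(s_j-s_{j+1})^{-1}$. Each truncation or flow estimate costs a fixed fraction of $s_j-s_{j+1}$.

Let $R$ be the part of $P_j$ with degree $\le2$ and $|k|\le K_j$, and let $N$ be the trivial part of $R$. Then $|R|\preceq\e_j$ and $|N|\le C\e_j$, and $h_{j+1}=h_j+N$ is a normal form. We solve
\begin{equation}\label{heq}
\{h_j,S_j\}+R=N
\end{equation}
in the Banach space $E$ of Hamiltonians with degree $\le2$, $|k|\le K_j$ and no trivial part.

Let $V^0\in\Pi_{j+1}$ and $|V-V^0|_\infty<\kappa_j^2$. By \eqref{whit}, the frequency and matrix of $h'=h_j(V)-h_j(V^0)$ are $O(\kappa_j^2)$. So $\{h',\cdot\}$ acts on $E$ with norm $\preceq\kappa_j^2$. By \eqref{mel}, equation \eqref{heq} is equivalent to
\[
S_j=\mathsf G_{\kappa_j}\big(R-N+\{h',S_j\}\big),
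\]
where $\mathsf G_{\kappa_j}$ is formed with $h_j(V^0)$. A Neumann series gives a unique solution, with $|S_j|\preceq\e_j/\kappa_j$. By uniqueness it is holomorphic on $O_{j+1}$ and real for real $V$.

Put $\Phi_{j+1}=\Phi_j\circ X^1_{S_j}$. Then
\[
P_{j+1}=(P_j-R)\circ X^1_{S_j}+(R\circ X_{S_j}^1-R)+\mathcal E(h_j,S_j).
\]
By \eqref{flow} the last two terms are $\preceq\e_j^2/\kappa_j$ at radius $\sigma_j/2$, hence $\preceq\e_j^{4/3}/\kappa_j$ at radius $\sigma_{j+1}$. At radius $2\sigma_{j+1}$ we have $|S_j|\preceq\e_j^{1/3}/\kappa_j$ and $|P_j-R|\preceq\e_j^{4/3}$, by \eqref{scale} and the decay of Fourier modes. Thus $|P_{j+1}|_{s_{j+1},\sigma_{j+1}}\le\e_j^{5/4}$.

Since $S_j$ has degree $\le2$, \eqref{scale} shows that $|S_j|\preceq\e_j/\kappa_j$ at every radius $\sigma\ge\sigma_j$. So $X_{S_j}^1$ maps $D(s_{j+1},\sigma_0s_{j+1}/s_0)$ into $D(s_j,\sigma_0s_j/s_0)$, and is $\e_j^{9/10}$-close to the identity in $C^1$. This gives the bounds on $\Phi_j$.

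The flow of $S_j$ preserves the space of polynomials of degree $\le2$, which contains $h_0$. Therefore $P_j$ and $P_0\circ\Phi_j$ have the same part of degree $\ge3$, and it is $O(\e)$ on $D^*$. The bound on the part of degree $\le2$ follows from \eqref{scale}.
\end{proof}

On $\Pi=\Pi_\infty=\bigcap_j\Pi_j$ we obtain limits $\Phi_\infty,h_\infty,P_\infty$. They satisfy the same bounds on $D^*$, with $\e_\infty=0$.

\subsection{The measure estimate}
Fix $j\in\{0,1,\dots,\infty\}$. In this subsection $\omega,\Omega,\lambda_\alpha$ and $g$ refer to $h_j$.

In the invariant case, call a monomial \emph{reduced} if it has no factor $z_\alpha^+z_\alpha^-$. Deleting such a factor changes neither the divisor nor the momentum, and does not decrease the right side of \eqref{dio}. So it suffices to check \eqref{dio} and \eqref{mel} for reduced monomials. In the general case every monomial is called reduced.

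\begin{prop}\label{meas}
Fix $k$, $r\le r_\e$ and $(\iota_i,\alpha_i)_{3\le i\le r}$. Put $R=\max(R_0,|\alpha_3|)$, or $R=R_0$ if $r\le2$, and
\[
Q=\la k\ra\,v(R)^{-1}\prod_{i\ge3}2\la\alpha_i\ra .
\]
Let $\kappa>0$ and $\kappa\ge\e_j$. The set of $V\in\Pi_j$ for which some nontrivial reduced monomial with these data has $|g|<\kappa$ has probability at most $CQ\kappa^{c_1}$.
\end{prop}

The indices $\alpha_1,\alpha_2$ are unrestricted here. We need three lemmas. The first is a form of Bourgain's separation lemma \cite{B98,B05}.

\begin{lem}\label{chain}
Let $B\ge2$, $E\in\mathbb R$ and $\Sigma\subset\{a\in\Z^d:||a|^2-E|\le B\}$. A chain in $\Sigma$ with steps of length at most $B$ has diameter at most $B^{C(d)}$.
\end{lem}

\begin{proof}
Let $a_0$ lie on the chain. Put $B_1=B$ and $B_{i+1}=B_i^{C_2+3}$, with $C_2=C_2(d)\ge1$ chosen below. Let $E_i$ be the span of the vectors $b$ with $a_0+b\in\Sigma$ and $|b|\le B_i$. Then $E_i=E_{i+1}$ for some $i\le d+1$.

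The generators of $E_i$ are integer vectors with $2|\la a_0,b\ra|\le2B+B_i^2$. By Cramer's rule, the projection of $a_0$ on $E_i$ has length at most $B_i^{C_2}$ for a suitable $C_2(d)$. If $a_0+b\in\Sigma$ and $|b|\le B_{i+1}$, then $b\in E_i$. So $|b|^2\le2B+2B_i^{C_2}|b|$, and $|b|\le4B_i^{C_2}<B_{i+1}-B$. Hence the chain cannot leave the ball of radius $4B_i^{C_2}$ about $a_0$.
\end{proof}

Let $\Psi=\Psi_0\circ\Phi_j$, $U(\theta)=\Psi(\theta,0,0)$ and $W(\theta,x)=\e\,\partial_u\partial_{\bar u}F(x,U(\theta)(x))$. For $V\in\Pi_j$ the function $W$ is real, and it is $O(\e)$ on a fixed complex strip in $(\theta,x)$. It acts by convolution on sequences $y(k',b)$, $(k',b)\in\Z^{\cA}\times\Z^d$. By Lemma \ref{iter}, \eqref{whit} applies to $\omega$, $\Omega$ and $W$ after subtracting their values at $j=0$.

\begin{lem}\label{loc}
Let $\kappa>0$ be small, $\kappa\ge\e_j$ and $L=\lceil|\log\kappa|^2\rceil$. Let $V\in\Pi_j$ and $|\alpha|>\kappa^{-c_1}$. Then there are $a\in\Z^d$ with $||a|^2-|\alpha|^2|\le CL$ and a unit vector $y\in\ell^2$, supported in $\{|k'|\le L,\ |b|\le L^C\}$, such that
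\[
\big\|\big(|a+b|^2-\la k',\omega\ra+W-\lambda_\alpha\big)y\big\|\le C(\kappa+|\alpha|^{-1}),\qquad\big\||k'|\,y\big\|\le C\e^{1/2}.
\]
\end{lem}

\begin{proof}
Put $\eta=\kappa+|\alpha|^{-1}$. Let $\psi=(\psi^+,0)$, where $\psi^+$ is the eigenvector for $\lambda_\alpha$, normalized in $H^d$. Let $Y(\theta)=\partial_z\Psi(\theta,0,0)\psi$. Then $Y=\psi+O(\e^{1/2})$ in $H^d$ for $|\Im\theta|<s_0/2$.

Let $\mathcal X$ be the vector field of \eqref{nls} in the variables $(u^+,u^-)$. Differentiating $\mathcal X\circ\Psi=D\Psi\,X_{h_j+P_j}$ at $(\theta,0,0)$ in the direction $\psi$ gives
\[
D\mathcal X(U)Y=\la\omega,\partial_\theta\ra Y+\ii\lambda_\alpha Y+\partial_z(D\Psi\,X_{P_j})\psi .
\]
The last term is $O(\eta)$ in $H^d$. Indeed, the part of $P_j$ of degree $\le2$ contributes $O(\e_j)$. The rest contributes only through $\partial_I\partial_zP_j\,\psi$, which is $O(\|\psi\|_{\ell^2})=O(|\alpha|^{-1})$.

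We pass to Fourier coefficients $(k',a)$ in $L^2(\T^{\cA};H^d)$. The modes $|k'|>L$ of $Y$ and of $WY^+$ are $O(\kappa)$ by analyticity. For $|k'|\le L$ the diagonal part of the equation for $Y^-$ has modulus at least $|\alpha|^2/2$. Hence $Y^-=O(\eta)$. Let $y^0$ be the restriction of $Y^+$ to $|k'|\le L$, and let $W'$ be the part of $W$ with spatial frequencies at most $L$. The equation for $Y^+$ gives
\begin{equation}\label{floq}
\big(|a|^2+V_a-\la k',\omega\ra-\lambda_\alpha+W'\big)y^0=O(\eta).
\end{equation}

Let $\Sigma=\{a:||a|^2-|\alpha|^2|\le CL\}$, with $C$ so large that the diagonal in \eqref{floq} has modulus at least $1$ for $a\notin\Sigma$ and $|k'|\le L$. Let $n_i$ be the norm of the part of $y^0$ at distance more than $iL$ from $\Sigma$. Then $n_i\le C\e n_{i-1}+C\eta$, so $n_L=O(\eta)$. Thus \eqref{floq} remains true when $y^0$ is restricted to the $L^2$-neighborhood of $\Sigma$. There $V_a=O(|\alpha|^{-1})$, so $V_a$ can be dropped. Call the resulting operator $\mathcal K$.

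Split $\Sigma$ into classes connected by steps of length at most $5L^2$, and split $y^0=\sum_\nu y_\nu$ accordingly. The $y_\nu$ have disjoint supports, and so do the $\mathcal Ky_\nu$. Therefore
\[
\sum_\nu\big(\eta^{-2}\|\mathcal Ky_\nu\|^2+\e^{-1}\big\||k'|y_\nu\big\|^2\big)\le C\sum_\nu\|y_\nu\|^2,
\]
and some nonzero $y_\nu$ satisfies this inequality by itself. By Lemma \ref{chain}, $y_\nu$ and $\mathcal Ky_\nu$ are supported within $L^C$ of a point $a\in\Sigma$. On this set the weight of $H^d$ is constant up to a factor $2$, so we may pass to the norm of $\ell^2$. It remains to translate by $a$, normalize, and replace $W'$ by $W$.
\end{proof}

\begin{lem}\label{weg}
Let $J$ be a subset of an interval of length $2$, and $0<\eta\le1\le\Lambda$. For $t\in J$ let $\mathbf B(t),\mathbf B'(t)$ be Hermitian $\mathsf n\times\mathsf n$ matrices and $y_t$ a unit vector. Suppose that for $t,t'\in J$,
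\begin{gather*}
\|\mathbf B(t')-\mathbf B(t)-(t'-t)\mathbf B'(t)\|\le\Lambda|t'-t|^2,\\
\|\mathbf B(t)y_t\|\le\eta,\qquad(\mathbf B'(t)y_t,y_t)\ge\tfrac12 .
\end{gather*}
Then $J$ has outer measure at most $42\,\mathsf n^2(\Lambda\eta)^{1/2}$.
\end{lem}

\begin{proof}
Suppose that an interval of length $(\eta/\Lambda)^{1/2}$ contains $\mathsf n+1$ points of $J$ at mutual distances at least $7\mathsf n\eta$. For two of them, $|((\mathbf B(t')-\mathbf B(t))y_t,y_{t'})|\le2\eta$, so $|(\mathbf B'(t)y_t,y_{t'})|\le3/(7\mathsf n)$. The matrix with entries $(\mathbf B'(t)y_t,y_{t'})$ is then strictly diagonally dominant, hence invertible. This is impossible, since the $\mathsf n+1$ vectors $y_{t'}$ are linearly dependent.

So each such interval meets $J$ in measure at most $14\mathsf n^2\eta$. At most $3(\Lambda/\eta)^{1/2}$ of them are needed to cover $J$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{meas}.}
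Put $T_0=\kappa^{-c_1}$ and $T_{\nu+1}=T_\nu^{30d}$, so that $T_{2d+3}=1/\kappa$. We may assume that $T_0/Q$ exceeds a large constant. Then $\kappa$ is small, and $T_0$ exceeds $R$, $|k|+r$ and the fixed powers of $L$ below by large factors.

Let $V\in\Pi_j$, and take a monomial as in the statement with $|g|<\kappa$. Define a direction $\mathbf e\in\ell^\infty$ by $\mathbf e_a=\operatorname{sgn}k_a$ on $\cA$, by $\mathbf e_a=\operatorname{sgn}\ell_{\mathfrak b}$ on each block $\mathfrak b\subset\{|a|\le R\}$, and by $\mathbf e_a=0$ elsewhere.

\smallskip
\textbf{Step 1: $\mathbf e\ne0$.} Otherwise $k=0$ and the indices with $|\alpha_i|\le R$ pair off within blocks. Those with $|\alpha_i|\le R_0$ cancel exactly in $g$, and in the invariant case all of them do. For $|\alpha|>R_0$ we have $|\lambda_\alpha-|\alpha|^2|\le2\e^{c_0}$. By the choice of $r_\e$, the divisor is then within $1/5$ of the integer $\sum_{|\alpha_i|>R}\iota_i|\alpha_i|^2$, which must vanish.

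This sum has at most two terms. So either it is empty, or $\iota_1=-\iota_2$ and $|\alpha_1|=|\alpha_2|$. In the second case $\alpha_1,\alpha_2$ lie in one block; in the invariant case this follows from zero momentum. Either way the monomial is trivial, a contradiction.

\smallskip
\textbf{Step 2: finite matrices.} For each $\alpha\in\{\alpha_1,\alpha_2\}$ with $|\alpha|>T_0$, take $a,y$ from Lemma \ref{loc} and put
\[
\Gamma_\nu=\operatorname{span}_{\mathbb R}\{b\in\Z^d:|b|\le L^C,\ |\la a,b\ra|\le T_\nu\}.
\]
At most $d+1$ values of $\nu$ have $\Gamma_\nu\ne\Gamma_{\nu+1}$ or $T_\nu<|\alpha|\le T_{\nu+1}$. So we can choose $\nu\le2d+2$ for which neither happens for either index. Write $T=T_\nu$ and $T_+=T_{\nu+1}$. To each $\alpha_i$ we attach a Hermitian matrix $\mathbf M_i$ and a unit vector $y_i$.

If $|\alpha_i|\le T$, which includes all $i\ge3$, let $\mathbf M_i$ be the restriction of $\Omega-|\alpha_i|^2$ to the block of $\alpha_i$. Let $y_i$ be the eigenvector.

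If $|\alpha_i|>T_+$, let $\mathbf M_i$ be the compression of
\begin{equation}\label{pat}
(|a|^2-|\alpha_i|^2)+2\la a,b\ra+|b|^2-\la k',\omega\ra+W
\end{equation}
to $\{|k'|\le L,\ |b|\le L^C,\ b\in\Gamma_\nu\}$. For $|b|\le L^C$ with $b\notin\Gamma_\nu=\Gamma_{\nu+1}$ we have $|\la a,b\ra|>T_+$. So the part of $y$ outside $\Gamma_\nu$ is $O(1/T_+)$. Let $y_i$ be the remaining part, normalized.

In both cases $\|(\mathbf M_i+|\alpha_i|^2-\lambda_{\alpha_i})y_i\|\le C/T_+$. On the tensor product of the $r$ spaces put
\[
\mathbf B=\la k,\omega\ra+\sum_i\iota_i|\alpha_i|^2+\sum_i\iota_i\mathbf M_i,\qquad\mathbf y=y_1\otimes\dots\otimes y_r,
\]
where $\mathbf M_i$ acts on the $i$-th factor. Then $\|\mathbf B\mathbf y\|\le C/T_+$, and the dimension is at most $CQ^dT^{2d}\le CT^{3d}$.

\smallskip
\textbf{Step 3: counting.} Freeze the discrete data in $\mathbf B$. It becomes a function on all of $\Pi_j$ through $\omega,\Omega,W$. The compression of \eqref{pat} is determined by a basis of $\Gamma_\nu$ chosen among its generators, the values of $\la a,\cdot\ra$ on this basis, and $|a|^2-|\alpha_i|^2$. So each of $\mathbf M_1,\mathbf M_2$ has at most $CL^CT^d\le T^{d+1}$ possibilities. Since $|g|<1$, the integer $\sum_i\iota_i|\alpha_i|^2$ is $O(|k|+r)=O(T)$. These data and the signs also determine $\mathbf e$. Hence there are at most $CT^{2d+3}$ pairs $(\mathbf B,\mathbf e)$ for each $\nu$.

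\smallskip
\textbf{Step 4: transversality.} By \eqref{whit}, the derivative of a block matrix along $\mathbf e$ is the constant value of $\mathbf e$ on that block, up to $O(\e^{1/2})$. For \eqref{pat}, the bound on $\||k'|y\|$ gives $(\partial_{\mathbf e}\mathbf M_i\,y_i,y_i)=O(\e^{1/2})$. Thus
\[
(\partial_{\mathbf e}\mathbf B\,\mathbf y,\mathbf y)=\mathsf c+O\big(\e^{1/2}(|k|_1+r)\big),\qquad\mathsf c=|k|_1+\sum_{\mathfrak b\subset\{|a|\le R\}}|\ell_{\mathfrak b}|\ge1 .
\]
In the general case $r\le\e^{-1/4}$. In the invariant case $r\le\mathsf c+2$, because the monomial is reduced. So the left side is at least $1/2$.

Now fix a pair $(\mathbf B,\mathbf e)$. Let $\mathcal B$ be the closed set of $V\in\Pi_j$ at which some unit vector satisfies $\|\mathbf B\mathbf y\|\le C/T_+$ and $(\partial_{\mathbf e}\mathbf B\,\mathbf y,\mathbf y)\ge1/2$. By \eqref{whit}, Lemma \ref{weg} applies on every line $V+t\mathbf e$ with $\Lambda=T$. So $\mathcal B$ meets each such line in measure at most $CT^{6d+1/2}T_+^{-1/2}$.

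Integrate over the faces through which these lines enter the box $\mathcal V$. This costs a factor $\sum_{|a|\le R}v(|a|)^{-1}\le CT^{d+1}$. Summing over all pairs and all $\nu$, the total probability is at most
\[
C\sum_{\nu\le2d+2}T_\nu^{9d+9/2}\,T_\nu^{-15d}\le C/T_0=C\kappa^{c_1}.
\]
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{kam}}
Proposition \ref{meas} with $r\le2$ and $\kappa=\kappa_j$ gives
\[
\PP(\Pi_j\setminus\Pi_{j+1})\le CK_j^{n+1}\e^{-c_0}\e_j^{4c_0}\le\e_j^{2c_0}.
\]
Hence $\PP(\Pi)\ge1-\e^{c_0}$.

Choose $d_*=d_*(d)$ with $2\sum_{\alpha\in\Z^d}(2\la\alpha\ra)^{-d_*}<1$. Put $\tau=(1+d_*)/c_1$ and $\tau'=(n+2)/c_1$. Apply Proposition \ref{meas} with $j=\infty$ and $\kappa=\gamma\la k\ra^{-\tau'}(Q/\la k\ra)^{-\tau}$. The sum of the probabilities over all $k$, $r$ and $(\iota_i,\alpha_i)_{i\ge3}$ is $O(\gamma^{c_1})$. Since $v(R)\ge\e^{c_0}v(|\alpha_3|)$, letting $\gamma\to0$ proves \eqref{dio} almost everywhere on $\Pi$, with $h=h_\infty$.

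It remains to remove the part $P'$ of $P_\infty$ with $|l|=r=1$. By \eqref{mel} and Lemma \ref{iter}, its divisors with $|k|\le K_j$ have modulus at least $\kappa_j/2$. Apply $\mathsf G_{\kappa_j/2}$ to the modes $K_{j-1}<|k|\le K_j$ of $P'$, where $K_{-1}=-1$, and sum over $j$. This gives $S$ with $\{h,S\}+P'=0$ and $|S|_{s_0/3,\sigma_0/2}\le\e^{3/4}$. Since $S$ has degree $3$, composition with $X_S^1$ removes $P'$ and adds only terms of degree at least $4$. By \eqref{flow}, the map $\Phi=\Phi_\infty\circ X_S^1$ has the stated properties. \qed

\section{Long time stability of the KAM tori}\label{s5}

We now prove Theorem \ref{stab}. From here on constants may depend on all the data, but not on $\delta$, $k$ or $r$. Put $\bar\delta=\delta^{2/3}$ and $s=s_0/8$.

\begin{lem}\label{aver}
There is a real symplectic map $\tilde\Phi:D(s,\bar\delta,\bar\delta)\to D(2s,2\bar\delta,2\bar\delta)$, which moves $I$ and $z$ by $O(\delta^{7/6})$, such that
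\[
(h+P)\circ\tilde\Phi=h+Z+P^*,\qquad|Z|_{s,\bar\delta,\bar\delta}\le C\bar\delta,\qquad|P^*|_{s,\bar\delta,\bar\delta}\le\exp(-\delta^{-1/6}).
\]
All monomials of $Z$ have $|g|<\delta^{1/6}$.
\end{lem}

\begin{proof}
By Theorem \ref{kam}, $\partial_IP$ vanishes at $(I,z)=0$, and $\partial_\theta P$, $\partial_zP$ vanish there to second order. So $|P|_{2s,2\bar\delta,2\bar\delta}\le C\bar\delta$.

Let $\kappa=\delta^{1/6}$ and $J=\lceil1/\kappa\rceil$. Starting from $Z^0=0$ and $P^0=P$, make $J$ steps, each shrinking the domain by the factor $1-1/(2J)$. At step $i$ compose with the time one map of $S=\mathsf G_\kappa P^i$. This gives $Z^{i+1}=Z^i+\mathsf A_\kappa P^i$ and
\[
P^{i+1}=(Z^i+P^i)\circ X_S^1-(Z^i+P^i)+\mathcal E(h,S).
\]
By Lemma \ref{hom}, \eqref{flow} and induction, $|Z^i|\le C\bar\delta$ and $|P^{i+1}|\le CJ\kappa^{-1}\bar\delta|P^i|\le|P^i|/e$. The total displacement of $I$ and $z$ is at most $C\bar\delta^2/\kappa=C\delta^{7/6}$.
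\end{proof}

Let $\cN=\sum_a\sw(|a|)^2z_a^+z_a^-$. It equals $\|z\|_\phi^2$ at real points, and it commutes with trivial monomials.

\begin{lem}\label{drift}
At real points with $|I|+\|z\|_\phi\le2C_0\delta$ we have
\[
|\partial_\theta Z|+|\{\cN,Z\}|\le C\delta^3/T(\delta).
\]
\end{lem}

\begin{proof}
We refer to the three parts of Theorem \ref{main} as cases (i)--(iii). Put $K=|\log\delta|^2$ and
\[
r_*=\lceil3M\rceil+9\quad\textrm{in (i), (ii)},\qquad r_*=\Big\lfloor\frac{\beta|\log\delta|}{15\tau\log|\log\delta|}\Big\rfloor\quad\textrm{in (iii)}.
\]
Take $c_d<\min(c_0,1/(60\tau))$. Then $r_*\le r_\e$. Write $Z=\sum_{k,r}e^{\ii\la k,\theta\ra}Z_{k,r}(I)[z,\dots,z]$ with symmetric $r$-linear forms. By Cauchy's estimates, the terms with $r>r_*$ or $|k|>K$ contribute at most $(C\delta^{1/3})^{r_*}+Ce^{-cK}\le C\delta^3/T(\delta)$.

Let $r\le r_*$ and $|k|\le K$. By continuity we may assume that $z$ has finite support. Write $z=\sum_{j\ge1}z_j$, with $z_j$ supported in $j-1\le|a|<j$, and put $x_j=\|z_j\|_\phi$. Each of these annuli is a union of blocks. Expand $Z_{k,r}$ into the pieces $Z_{k,r}[z_{j_1},\dots,z_{j_r}]$. At the cost of a factor $r^2$ we may assume that $j_1\ge j_2\ge j_*:=\max_{i\ge3}j_i$.

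A piece containing only trivial monomials contributes nothing. Any other piece contains a nontrivial monomial with $|g|<\delta^{1/6}$. By \eqref{dio} this forces $r\ge3$ and
\begin{equation}\label{large}
v(j_*)^{-1}\prod_{i\ge3}4j_i\ge\delta^{-1/(7\tau)}.
\end{equation}
It also gives $|\alpha_1|^2\le\sum_{i\ge2}|\alpha_i|^2+C(|k|+r)$. Since $(j_2^2+A)^{1/2}\le j_2+A/(2j_2)$, we get
\begin{equation}\label{energy}
j_1\le j_2+\tfrac12\sum_{i\ge3}j_i+C(|k|+r)^{1/2}.
\end{equation}

The bound on $\partial_zZ$ for the weight $0$, Cauchy's estimate and polarization give
\[
|Z_{k,r}[\zeta_1,\dots,\zeta_r]|\le C^re^{-s|k|}\bar\delta^{3-r}\|\zeta_1\|_{H^{-d}}\prod_{i\ge2}\|\zeta_i\|_{H^d}.
\]
The bracket with $\cN$ multiplies one argument at a time by a diagonal operator of norm at most $\sw(j_1)^2$. So the piece contributes at most
\begin{equation}\label{piece}
C^r\la k\ra e^{-s|k|}\bar\delta^{3-r}\exp\Big(\phi(j_1)-\sum_{i\ge2}\phi(j_i)\Big)\prod_ix_{j_i}.
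\end{equation}

In case (i), $e^{\phi(j)}$ is comparable to $j^{p-d}$, and \eqref{energy} gives $j_1\le Cr\la k\ra j_2$. In the other cases $\phi(t)=bt^\beta+O(1)$, with $(b,\beta)=(\rho,1)$ in (ii). There \eqref{energy} and subadditivity give
\[
\phi(j_1)\le\phi(j_2)+\sum_{i\ge3}\phi(j_i/2)+C(|k|+r)^{1/2}.
\]
So in all cases the factor involving $\phi$ in \eqref{piece} is at most $C^re^{s|k|/2}\prod_{i\ge3}\Theta(j_i)$, where
\[
\Theta(j)=j^{d-p}\ \textrm{ in (i)},\qquad\Theta(j)=e^{-b'j^\beta},\quad b'=(1-2^{-\beta})b,\ \textrm{ in (ii), (iii)}.
\]

By \eqref{energy}, $j_1-j_2$ takes at most $Cr\la k\ra\prod_{i\ge3}j_i$ values. For each value, $\sum x_{j_1}x_{j_2}\le C\delta^2$ by the Cauchy-Schwarz inequality. Also $x_j\le C\delta$. After summing over $k$, the total contribution is at most
\begin{equation}\label{total}
\delta^3\sum_{r=3}^{r_*}C^r\delta^{(r-3)/3}\,\Xi_r,\qquad\Xi_r=\sum\prod_{i\ge3}j_i\Theta(j_i),
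\end{equation}
where the sum in $\Xi_r$ is over $(j_3,\dots,j_r)$ satisfying \eqref{large}.

In case (i), $r_*$ is fixed and $m+1\le2m$. So \eqref{large} gives $\prod_{i\ge3}j_i\ge c\,\delta^{-1/(14\tau m)}$. Using $\sum j^{-2}<2$, we get $\Xi_r\le C\delta^{(p-d-3)/(14\tau m)}$. This is $O(\delta^M)$ if $p\ge(14\tau+d+3)mM$.

In the other two cases, a bound $j_*\ge N$ implies $\Xi_r\le C^re^{-b'N^\beta/2}$. In case (ii), \eqref{large} gives $j_*\ge|\log\delta|/(8\tau m)$ for small $\delta$, and $b'=\rho/2$. So $\Xi_r\le C\delta^{\rho/(32\tau m)}$, which is $O(\delta^M)$ if $\rho\ge32\tau mM$.

In case (iii) we have $j_*\ge|\log\delta|^{2/\beta}$. Otherwise the left side of \eqref{large} would be at most $(1+j_*)^m(4j_*)^{r_*}\le\delta^{-2/(15\tau)-o(1)}$, which is too small. So $\Xi_r\le C^re^{-b'|\log\delta|^2/2}\le C^r/T(\delta)$.

With $C_d=32\tau+d+3$, the sum \eqref{total} is therefore $O(\delta^3/T(\delta))$ in every case.
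\end{proof}

\noindent\textbf{Proof of Theorem \ref{stab}.}
The map $\tilde\Phi$ is a composition of flows. So it can be inverted at real points with $|I|,\|z\|_\phi<\bar\delta/2$, and we pass to the new coordinates. The group $e^{\ii t\Omega}$ is unitary on $\cH^\phi$. By Duhamel's formula,
\[
\dot I=-\partial_\theta(Z+P^*),\qquad\dot\cN=\{\cN,Z+P^*\}.
\]
As long as $|I|+\|z\|_\phi\le2C_0\delta$ and $|t|\le T(\delta)$, Lemmas \ref{aver} and \ref{drift} show that $I$ and $\cN$ change by $O(\delta^3)$. Then $\|z\|_\phi$ changes by $O(\delta^{3/2})$. By continuity the solution stays in this region, and so exists, up to time $T(\delta)$. Returning to the old coordinates adds $O(\delta^{7/6})$. \qed

\section{Optimality of the stability times}\label{s6}

We prove Theorem \ref{sharp}. We use the reduction at a plane wave of \cite{FGL}, the energy transfer on a rectangle of \cite{CKSTT}, and a dilation of the modes as in \cite{G}. The additional step is to tune an exact resonance by varying the mass.

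In this example $P_0$ has no terms of degree $\le3$. So $\Phi=\mathrm{id}$ and $\cT_V=\cT$. Assume $V_0\ne0$.

\subsection{The normal form}
Identify $\Z^2\subset\Z^d$ with $\Z[\ii]$. Take $\zeta\in\Z[\ii]$ with $N=|\zeta|$ large. Consider solutions with Fourier support in $\zeta\Z[\ii]$ and mass $1+\nu$, where $\nu\ge0$ is small. Write
\[
u=e^{\ii\theta}\big((1+\nu-\|w\|_{L^2}^2)^{1/2}+w\big),\qquad w=\sum_{c\in\Z[\ii]\setminus\{0\}}w_ce^{\ii\la\zeta c,x\ra}.
\]
The $w_c$ are canonical coordinates for the reduced system. Its Hamiltonian is
\[
\sum_cE_c|w_c|^2+\e\int(6\nu^2y^2+4\nu y^3+y^4)\,dx,
\]
where $E_c=N^2|c|^2+V_{\zeta c}-V_0$, and
\[
y=(1+\nu-\|w\|_{L^2}^2)^{1/2}(w+\bar w)+|w|^2-\|w\|_{L^2}^2
\]
has mean zero. The quadratic part of the second term is $\frac\varpi2\int(w+\bar w)^2dx$, with $\varpi=12\e\nu^2(1+\nu)$. Its cubic part is $O(\nu)$, and its quartic part is $\e\int(w+\bar w)^4dx+O(\nu)$.

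We work in $\ell^1$, uniformly as $N\to\infty$ and $\nu\to0$. A symplectic map $\mathrm{id}+O(\varpi N^{-2})$ on each pair $(w_c,\bar w_{-c})$ diagonalizes the quadratic part. With $\bar E_c=(E_c+E_{-c})/2$, the frequencies are
\begin{equation}\label{bog}
\lambda_c=\frac{E_c-E_{-c}}2+\big((\bar E_c+\varpi)^2-\varpi^2\big)^{1/2}=E_c+\varpi-\frac{(1+o(1))\varpi^2}{2N^2|c|^2}.
\end{equation}
The divisors of order three and four are $N^2\sum\iota_i|c_i|^2-V_0\sum\iota_i+o(1)$. They have modulus at least $|V_0|/2$ unless both sums vanish.

Polynomials with bounded coefficients and zero momentum have bounded vector fields on balls of $\ell^1$. So two Birkhoff steps, of the form $\mathrm{id}+O(\|w\|_{\ell^1}^2)$, lead to
\begin{equation}\label{res}
\dot w_c=\ii\lambda_cw_c+12\e\ii\sum w_{c_1}\bar w_{c_2}w_{c_3}+O(\nu\|w\|_{\ell^1}^3+\|w\|_{\ell^1}^4),
\end{equation}
with the error measured in $\ell^1$. The sum is over $c_1-c_2+c_3=c$ with $c_1-c_2\perp c_3-c_2$.

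\subsection{Transfer of energy on a square}
The square $\mathcal S=\{2+\ii,\,2-\ii,\,3,\,1\}$ is closed under these interactions. Keep only the cubic sum in \eqref{res}. Look for a solution $\mathbf w$ supported on $\mathcal S$, with $\mathbf w_{2\pm\ii}=X$, $\mathbf w_3=\mathbf w_1=Y$ and $|X|^2+|Y|^2=1$. The equations are
\[
\dot X=12\e\ii\big((4-|X|^2)X+2Y^2\bar X\big),\qquad\dot Y=12\e\ii\big((4-|Y|^2)Y+2X^2\bar Y\big).
\]
They conserve $|X|^2|Y|^2(1+2\cos\psi)$, where $\psi=\arg(X^2\bar Y^2)$. On the invariant set $\psi=-2\pi/3$ we have $\frac d{dt}|Y|^2=24\sqrt3\,\e|X|^2|Y|^2$. So there is a solution with $|Y(0)|^2=0.01$ and $|Y(t_*)|^2=0.99$, where $t_*$ depends only on $\e$.

By \eqref{bog}, the divisor of the square is
\begin{equation}\label{tune}
g=\lambda_{2+\ii}+\lambda_{2-\ii}-\lambda_3-\lambda_1=D_\zeta+\Big(\frac{16}{45}+o(1)\Big)\frac{\varpi^2}{N^2},
\end{equation}
where $D_\zeta=V_{(2+\ii)\zeta}+V_{(2-\ii)\zeta}-V_{3\zeta}-V_\zeta$. Put $\mu=2.1\,\delta/\sw(3N)$. Suppose that $\zeta$ and $\nu$ can be chosen so that, as $\delta\to0$,
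\begin{equation}\label{need}
N\to\infty,\qquad\nu=o(\delta),\qquad g=o(\mu^2).
\end{equation}

Then $\mu e^{\ii\lambda_ct}\mathbf w_c(\mu^2t)$ solves \eqref{res} up to $o(\mu^3)$ for $0\le t\le t_*\mu^{-2}$. Take the exact solution with $w(0)=\mu\mathbf w(0)$ in the original coordinates. The linear flow in \eqref{res} is isometric, and the cubic sum has Lipschitz constant $O(\mu^2)$. By Gronwall's inequality the two curves stay $o(\mu)$-close in $\ell^1$. The changes of coordinates add $o(\mu)$.

For our weights $\sw(\sqrt5N)^2\le\sw(3N)^2/10$ when $N$ is large; for $\phi_p$ this uses $p\ge d+2\ge4$. Also $|u_0|-1=O(\nu+\mu^2)=o(\delta)$. Therefore
\begin{align*}
d_\phi(u(0),\cT)^2&\le(2.1)^2(0.2+0.02)\delta^2+o(\delta^2)<\delta^2,\\
d_\phi(u(t_*\mu^{-2}),\cT)^2&\ge\sw(3N)^2|w_3|^2=(2.1)^2(0.99+o(1))\delta^2>4\delta^2 .
\end{align*}
The escape time is thus at most $C\delta^{-2}\sw(3N)^2$. It remains to arrange \eqref{need}.

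\subsection{Choice of the modes}
For (iii) take $\nu=0$ and $\zeta=\lceil3|\log\delta|/m\rceil$. Then $|g|=|D_\zeta|\le4\delta^3=o(\mu^2)$ and $\sw(3N)^2\le C|\log\delta|^{2p}$.

For (i) and (ii), suppose that $D_\zeta<0$ and that $N^2|D_\zeta|$ is small. By \eqref{tune} and continuity in $\nu$, we have $g=0$ for some $\nu\le C(N^2|D_\zeta|)^{1/4}$.

For a large integer $N_0$ consider all $\zeta$ with $|\zeta-N_0|\le N_0/10$. The squares $\zeta\mathcal S$ are disjoint, because $|\zeta'/\zeta-1|\le2/9$ while $|c/c'-1|\ge\sqrt2/3$ for distinct $c,c'\in\mathcal S$. So we have a number of order $N_0^2$ of independent variables $D_\zeta$.

In case (P), each of them lies in $[-N_0^{-m-2}\log^2N_0,\,0)$ with probability at least a constant times $N_0^{-2}\log^2N_0$. By the Borel-Cantelli lemma, almost surely one of them does so for every large $N_0$. Take $N_0=\lceil\delta^{-4/m}|\log\delta|^3\rceil$. Then
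\[
\nu\le C\delta|\log\delta|^{1/2-3m/4}=o(\delta),\qquad\sw(3N)^2\le C\delta^{-8p/m}|\log\delta|^{6p}.
\]
This proves (i).

In case (E), each $D_\zeta$ is negative with probability $1/2$. So almost surely one of them is negative for every large $N_0$. Take $N_0=\lceil5|\log\delta|/m\rceil$. Then $|D_\zeta|\le4\delta^{9/2}$, so $\nu=o(\delta)$. Finally
\[
\sw(3N)^2\le CN_0^{2d}e^{6.6\rho N_0}\le C\delta^{-33\rho/m}|\log\delta|^{2d}.
\]
This proves (ii) and completes the proof of Theorem \ref{sharp}. \qed

\end{document}
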